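\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\lin}{lin}

\title{Solvable quotients of right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a right-angled Artin group $A$ such that, for every $d\geq 4$, the quotient $A/A^{(d)}$ by the $d$-th derived subgroup has unsolvable word problem and is not residually finite. The bound is optimal: for $d\leq 3$ these quotients, known as partially commutative solvable groups, are always residually finite.

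We also show that $A/A^{(d)}$ can contain an element of any prescribed finite order as soon as $d\geq 3$. This bound is optimal too.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Among the first things one asks about a finitely generated group $G$ is what its largest nilpotent and solvable quotients look like. The latter are given by the \emph{derived series} $G^{(0)}=G$, $G^{(d+1)}=[G^{(d)},G^{(d)}]$. For a free group $F$ of finite rank they are very well behaved. The Magnus embedding \cite{magnus} shows that $F/F^{(d)}$ is torsion-free and has solvable word problem, and Gruenberg \cite{gruenberg} proved that it is residually finite.

This paper is concerned with the same three properties for right-angled Artin groups. Given a finite simplicial graph $\Gamma$, the \emph{right-angled Artin group} $A_\Gamma$ has one generator for each vertex, and its defining relations say that adjacent vertices commute. The quotient
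\[
S_d(\Gamma)=A_\Gamma/A_\Gamma^{(d)}
\]
is called a \emph{partially commutative solvable group}. Equivalently, it is a graph product of infinite cyclic groups, formed in the variety of solvable groups of derived length at most $d$. Partially commutative groups in varieties are surveyed by Poroshenko and Timoshenko in \cite{survey}.

Earlier results suggest that commutation relations do no harm. Duchamp and Krob \cite{dk} showed that the lower central factors of $A_\Gamma$ are free abelian. The metabelian group $S_2(\Gamma)$ is residually finite, and so has solvable word problem, by a theorem of P.~Hall \cite{hall}. Gupta and Timoshenko \cite{gt} proved that it is residually torsion-free nilpotent, and in particular torsion-free.

General solvable groups of larger derived length are much wilder. Remeslennikov \cite{remeslennikov} found a group with unsolvable word problem that is finitely presented in the variety of solvable groups of derived length at most five, and Kharlampovich \cite{kharlampovich} found a finitely presented one of derived length three. Recently, Brude and Sasyk \cite{bs} showed that, from derived length three on, the solvable product of two groups with solvable word problem can have unsolvable word problem. These constructions put the complexity into specially designed relators or factors. In $S_d(\Gamma)$ neither is available: the factors are infinite cyclic, and every relator is the commutator of two generators.

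This leaves the question of whether, for $d\geq3$, the groups $S_d(\Gamma)$ have solvable word problem, are residually finite, and are torsion-free. We know of no earlier answer to any of its three parts, and we settle all of them for every $d$. The main result is the following.

\begin{thmx}\label{thm:A}
There is a finite graph $\Gamma$ such that, for every $d\geq 4$, the group $S_d(\Gamma)$ has unsolvable word problem and is not residually finite.
\end{thmx}

Thus a term of the derived series of a right-angled Artin group need not be closed in the profinite topology, and membership in it can be undecidable. The number four cannot be lowered:

\begin{thmx}\label{thm:B}
For every finite graph $\Gamma$ and every $d\leq 3$, the group $S_d(\Gamma)$ is residually finite and has solvable word problem.
\end{thmx}

Only the case $d=3$ of Theorem \ref{thm:B} is new. Torsion appears one step before undecidability does.

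\begin{thmx}\label{thm:C}
For every $n\geq 2$ there is a finite triangle-free graph $\Gamma$ such that, for every $d\geq 3$, the group $S_d(\Gamma)$ contains an element of order $n$.
\end{thmx}

Our graphs are large, but their behaviour is the typical one.

\begin{corx}\label{cor:D}
The proportion of graphs $\Gamma$ on the vertex set $\{1,\dots,m\}$ with the following properties tends to $1$ as $m\to\infty$:
\begin{enumerate}
\item $S_d(\Gamma)$ is torsion-free if and only if $d\leq 2$;
\item $S_d(\Gamma)$ is residually finite if and only if $d\leq 3$;
\item $S_d(\Gamma)$ has solvable word problem if and only if $d\leq 3$.
\end{enumerate}
\end{corx}

The proofs have two ingredients. The first is that $A_\Gamma'$ has many retracts, and that the derived series restricts well to a retract. Our retractions come from maps between vertex groups that need not be homomorphisms. This flexibility of the kernel of the map from a graph product to the direct product is known from the work of Januszkiewicz and \'Swi\k{a}tkowski \cite{js} and of Leary and Petrosyan \cite{lp}.

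The second ingredient is a way of simulating an arbitrary relator $w\in G''$ by commutation relations. It does not kill $w$ in the module $G''/G'''$, but only a multiple $Z_w w$ with $Z_w\in\Z[G'/G'']$. This is enough to create torsion. For Theorem \ref{thm:A} we need infinitely many relations to hold on a single element, so we use the construction twice: once to impose the rules of a tiling problem, and once more to neutralise all translates of the multipliers produced the first time. Tilings have been used before to obtain undecidability in metabelian groups, by Lohrey and Steinberg \cite{ls}, and for polynomial difference equations, by Pogudin, Scanlon and Wibmer \cite{psw}.

\medskip
Section \ref{sec:connections} fixes notation and describes connections, which are our tool for defining homomorphisms on commutator subgroups. Theorem \ref{thm:B} is proved in Section \ref{sec:three}. In Section \ref{sec:retracts} we exhibit the retracts of $A_\Gamma'$ that we need, and in Section \ref{sec:chains} we show how to simulate a relator. Theorem \ref{thm:C} follows in Section \ref{sec:torsion}, while Section \ref{sec:wp} contains the proofs of Theorem \ref{thm:A} and Corollary \ref{cor:D}.

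\section{Retracts and connections}\label{sec:connections}

We write $[g,h]=ghg^{-1}h^{-1}$, and $G',G'',G'''$ for $G^{(1)},G^{(2)},G^{(3)}$. All graphs are finite and simplicial, and $V\Gamma$ is the vertex set of $\Gamma$.

We call a group $H$ a \emph{retract} of $G$ if there are homomorphisms $\iota\colon H\to G$ and $\rho\colon G\to H$ with $\rho\iota=\mathrm{id}_H$. For instance, if $\Delta$ is an induced subgraph of $\Gamma$, then $A_\Delta$ is a retract of $A_\Gamma$.

\begin{lemma}\label{lem:retract}
If $H$ is a retract of $G$, then $H/H^{(d)}$ embeds in $G/G^{(d)}$. If $H$ is a retract of $G'$, then $H/H^{(d)}$ embeds in $G/G^{(d+1)}$.
\end{lemma}
\begin{proof}
We have $\iota(H^{(d)})\leq G^{(d)}$, and if $\iota(h)\in G^{(d)}$ then $h=\rho\iota(h)\in H^{(d)}$. The second claim is the first one applied to $G'$.
\end{proof}

The next observation is the classical argument of McKinsey \cite{mckinsey}.

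\begin{lemma}\label{lem:mckinsey}
If $S_d(\Gamma)$ is residually finite, then it has solvable word problem.
\end{lemma}
\begin{proof}
The words representing elements of $A_\Gamma^{(d)}$ can be enumerated. So can the homomorphisms from $A_\Gamma$ to finite groups of derived length at most $d$, and by assumption every other word survives under one of them.
\end{proof}

\subsection{Connections}
From now on, in every presentation $G=\langle\Sigma\mid\mathcal R\rangle$ the set $\Sigma$ is finite and the relators are commutators of words. Hence $G/G'=\Z^\Sigma$. We write $\bar g$ for the image of $g$ in this lattice, and $\varepsilon_s$ for the $s$-coordinate of a point $\varepsilon\in\Z^\Sigma$.

\begin{definition}[{\bf Connections}]
A \emph{connection} on $G$ with values in a group $K$ is a function $c\colon\Z^\Sigma\times\Sigma\to K$. It extends uniquely to $\Z^\Sigma\times F(\Sigma)$, where $F(\Sigma)$ is the free group, in such a way that
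\[
c(\varepsilon,gh)=c(\varepsilon,g)\,c(\varepsilon+\bar g,h).
\]
The connection is \emph{flat} if $c(\varepsilon,r)=1$ for all $\varepsilon\in\Z^\Sigma$ and $r\in\mathcal R$.
\end{definition}

This is just a convenient notation for the homomorphism $g\mapsto(c(\,\cdot\,,g),\bar g)$ to the unrestricted wreath product of $K$ and $\Z^\Sigma$. If $c$ is flat, then $c(\varepsilon,g)$ is well defined for $g\in G$, each $c(\varepsilon,\cdot\,)$ restricts to a homomorphism $G'\to K$, and
\begin{equation}\label{eq:conj}
c(\varepsilon,uyu^{-1})=c(\varepsilon,u)\,c(\varepsilon+\bar u,y)\,c(\varepsilon,u)^{-1}\qquad(u\in G,\ y\in G').
\end{equation}
Flatness at a relator $[g,h]$ means that, for all $\varepsilon$,
\begin{equation}\label{eq:flat}
c(\varepsilon,g)\,c(\varepsilon+\bar g,h)=c(\varepsilon,h)\,c(\varepsilon+\bar h,g).
\end{equation}

\begin{remark}\label{rem:flat}
Suppose that $c(\,\cdot\,,g)$ is invariant under translation by $\bar h$, and $c(\,\cdot\,,h)$ under translation by $\bar g$. Then \eqref{eq:flat} says simply that $c(\varepsilon,g)$ and $c(\varepsilon,h)$ commute.
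\end{remark}

We will repeatedly enlarge $\Sigma$. When we do, functions on the old lattice and subsets of it are pulled back to the new lattice along the coordinate projection, and they keep their names.

\section{Derived length at most three}\label{sec:three}

We use Hall's theorem \cite{hall} that finitely generated metabelian groups are residually finite.

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Hall's theorem and Lemma \ref{lem:mckinsey}, it is enough to show that $A/A'''$ is residually finite, where $A=A_\Gamma$. Elements outside $A'$ survive in finite abelian quotients. So let $g\in A'\setminus A'''$ be represented by a word of length $l$.

Put $m=2l+1$, and let $\pi(k)\in\{-l,\dots,l\}$ be the residue of $k\in\Z$ modulo $m$. Define a connection on $A$, with values in $A$, by
\[
c(\varepsilon,v)=v^{\pi(\varepsilon_v+1)-\pi(\varepsilon_v)}\qquad(v\in V\Gamma).
\]
It is flat by Remark \ref{rem:flat}, and it is invariant under $m\Z^{V\Gamma}$. Therefore $\rho=c(0,\cdot\,)$ is a homomorphism on the kernel $N$ of the natural map $A\to(\Z/m\Z)^{V\Gamma}$. For $a\in A$, the exponent sum of $v$ in $c(0,a)$ telescopes to $\pi(\bar a_v)$, so $\rho(N)\leq A'$. Every prefix of the word representing $g$ has all its exponent sums in $[-l,l]$, so $\rho(g)=g$. As $\rho(N'')\leq A'''$, we conclude that $g\notin N''$.

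Now $A'\leq N$, so $A/N''$ is a quotient of $A/A'''$. It contains the finitely generated metabelian group $N/N''$ with finite index, and hence it is residually finite. Thus $g$ survives in a finite quotient of $A/A'''$.
\end{proof}

\section{Retracts of commutator subgroups}\label{sec:retracts}

\subsection{Doubles}
The \emph{double} of a graph $\Delta$ has two vertices $\dot v,\ddot v$ for each $v\in V\Delta$. For each edge $\{u,v\}$ of $\Delta$ it has the four edges between $\{\dot u,\ddot u\}$ and $\{\dot v,\ddot v\}$, and it has no others.

\begin{lemma}\label{lem:double}
Let $\Gamma$ be the double of $\Delta$.
\begin{itemize}
\item[(i)] For $W\subseteq V\Delta$, the kernel $B_W$ of the map $A_\Delta\to\Z^W$ given by exponent sums is a retract of $A_\Gamma'$.
\item[(ii)] The group $A_\Gamma$ is a retract of $A_\Gamma'$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\gamma_v\colon\Z\to K$, for $v\in V\Delta$, be functions to a group $K$ such that the values of $\gamma_u$ commute with those of $\gamma_v$ whenever $u$ and $v$ are adjacent. By Remark \ref{rem:flat}, the formulas
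\[
c(\varepsilon,\dot v)=1,\qquad c(\varepsilon,\ddot v)=\gamma_v(\varepsilon_{\dot v})
\]
define a flat connection on $A_\Gamma$. It satisfies
\[
c(\varepsilon,[\dot v^k,\ddot v])=\gamma_v(\varepsilon_{\dot v}+k)\,\gamma_v(\varepsilon_{\dot v})^{-1}.
\]

For (i) take $K=A_\Delta$. If $v\in W$, put $\gamma_v(k)=v$ for all $k$ and $\iota(v)=\ddot v$. If $v\notin W$, put $\gamma_v(k)=v^k$ and $\iota(v)=[\dot v,\ddot v]$. Then $\iota\colon A_\Delta\to A_\Gamma$ is a homomorphism with $\iota(B_W)\leq A_\Gamma'$, and $c(\varepsilon,\iota(b))=b$ for all $\varepsilon$ and $b$. For $v\in W$, the exponent sum of $v$ in $c(0,g)$ equals that of $\ddot v$ in $g$. Hence $c(0,\cdot\,)$ maps $A_\Gamma'$ to $B_W$, and it is the required retraction.

For (ii) take $K=A_\Gamma$, with $\gamma_v(1)=\dot v$, $\gamma_v(2)=\ddot v$ and $\gamma_v(k)=1$ otherwise. The assignments $\dot v\mapsto[\dot v,\ddot v]$ and $\ddot v\mapsto[\dot v^2,\ddot v]$ define a homomorphism $A_\Gamma\to A_\Gamma'$, and $c(0,\cdot\,)$ is a left inverse of it.
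\end{proof}

Since $\Delta$ is an induced subgraph of its double, Lemma \ref{lem:retract} gives:

\begin{corollary}\label{cor:double}
If $\Gamma$ is the double of $\Delta$, then for every $d$ the group $S_d(\Delta)$ embeds in $S_d(\Gamma)$, and $S_d(\Gamma)$ embeds in $S_{d+1}(\Gamma)$.
\end{corollary}

\subsection{Typed graphs}
In view of Theorem \ref{thm:B}, a group $G$ for which $G/G'''$ has unsolvable word problem cannot be a right-angled Artin group. We will find one in the following slightly larger class.

\begin{definition}[{\bf Typed graphs}]
A \emph{typed graph} is a graph $\Lambda$ in which each vertex has a \emph{type}: either $\ast$, or $0$, or a pair $(j,k)$ with $j\in\{1,2\}$ and $k\in\{1,2,3,4\}$. We require that for each edge one endpoint has type $\ast$, or the two types are equal, or the two types are consecutive in one of the two sequences
\[
0,\ (j,1),\ (j,2),\ (j,3),\ (j,4),\ 0\qquad(j=1,2).
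\]
The group $G_\Lambda$ has generators $V\Lambda\sqcup\{t_1,t_2\}$ and the following relators:
\begin{itemize}
\item $[u,t_1]$ and $[u,t_2]$ for each vertex $u$ of type $\ast$;
\item $[u,t_jvt_j^{-1}]$ for each edge $\{u,v\}$ with $u$ of type $(j,3)$ and $v$ of type $(j,4)$;
\item $[u,v]$ for each of the remaining edges $\{u,v\}$.
\end{itemize}
\end{definition}

The idea behind the next proposition is to write $t_j$ as a commutator, that is, as a loop around a unit square. The types $(j,k)$ are the four sides of that square.

\begin{proposition}\label{prop:typed}
For every typed graph $\Lambda$ there is a graph $\Delta$, with double $\Gamma$, such that $G_\Lambda$ is a retract of $A_\Gamma'$.
\end{proposition}
\begin{proof}
Form $\Delta$ by adding to $\Lambda$ four pairwise non-adjacent vertices $W=\{\alpha_1,\beta_1,\alpha_2,\beta_2\}$. Join $\alpha_j$ to all vertices of types $\ast$, $(j,1)$ and $(j,3)$, and join $\beta_j$ to all vertices of types $\ast$, $(j,2)$ and $(j,4)$. By Lemma \ref{lem:double}(i), it suffices to show that $G_\Lambda$ is a retract of $B_W$.

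Put $\iota(t_j)=[\alpha_j,\beta_j]$, and for $u\in V\Lambda$ put
\[
\iota(u)=\begin{cases}
\alpha_ju\alpha_j^{-1}&\text{if $u$ has type $(j,2)$},\\
\alpha_j\beta_ju\beta_j^{-1}\alpha_j^{-1}&\text{if $u$ has type $(j,3)$},\\
u&\text{otherwise}.
\end{cases}
\]
The relator of an edge $\{u,v\}$ with types $(j,k)$ and $(j,k+1)$ is sent to the conjugate of $[u,v]$ by $\alpha_j$, by $\alpha_j\beta_j$ or by $\alpha_j\beta_j\alpha_j^{-1}$, for $k=1,2,3$ respectively. The other relators are clearly respected, so $\iota\colon G_\Lambda\to B_W$ is a homomorphism.

Next we define a connection on $A_\Delta$ with values in $G_\Lambda$, which depends only on the projection $\xi\in\Z^W$ of a point. Associate to each type a subset of $\Z^W$:
\begin{gather*}
\Omega_\ast=\Z^W,\qquad\Omega_0=\{0\},\\
\Omega_{j,1}=\Z\bar\alpha_j,\qquad\Omega_{j,2}=\bar\alpha_j+\Z\bar\beta_j,\qquad\Omega_{j,3}=\bar\beta_j+\Z\bar\alpha_j,\qquad\Omega_{j,4}=\Z\bar\beta_j.
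\end{gather*}
Put $c(0,\beta_j)=t_j^{-1}$, and let all other values of $c$ on $W$ be trivial. For $u\in V\Lambda$, put $c(\xi,u)=u$ if $\xi$ lies in the set associated to the type of $u$, and $c(\xi,u)=1$ otherwise. There is one exception: if $u$ has type $(j,4)$, then $c(n\bar\beta_j,u)=t_jut_j^{-1}$ for $n\geq1$.

Consider \eqref{eq:flat} for an edge joining $u\in V\Lambda$ to a vertex of $W$. If $u$ has type $\ast$, it holds because $u$ commutes with $t_1$ and $t_2$. Otherwise the line associated to $u$ runs in the direction of that vertex of $W$, and the only case to examine is that of type $(j,4)$ at $\xi=0$. There the equation reads $u\cdot t_j^{-1}=t_j^{-1}\cdot t_jut_j^{-1}$.

For an edge $\{u,v\}$ of $\Lambda$, Remark \ref{rem:flat} asks that $c(\xi,u)$ and $c(\xi,v)$ commute. This is clear if one type is $\ast$ or the types are equal. For consecutive types, the two associated sets meet in a single point. The values there are $u$ and $v$, except for the types $(j,3)$ and $(j,4)$, where the point is $\bar\beta_j$ and the values are $u$ and $t_jvt_j^{-1}$. In each case they commute in $G_\Lambda$.

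So $c$ is flat. Since it depends only on $\xi$, the map $c(0,\cdot\,)$ is a homomorphism $B_W\to G_\Lambda$. It sends $\iota(t_j)$ to $t_j$ and $\iota(u)$ to $u$.
\end{proof}

\section{Chains of commuting elements}\label{sec:chains}

For a group $G$ we put
\[
\OO(G)=\Z[G'/G''],\qquad M(G)=G''/G'''.
\]
Conjugation makes $M(G)$, written additively, a module over the commutative ring $\OO(G)$. The whole of $G$ acts compatibly on both by conjugation, and its action on $\OO(G)$ factors through $G/G'$. Elements of $G'$ and $G''$ keep their names in $\OO(G)$ and $M(G)$, and also in the larger groups that we build from $G$.

\begin{lemma}\label{lem:chain}
Let $w\in G''$ and $Y_0,\dots,Y_n\in G'$, where $n\geq 1$. Suppose that $Y_{i-1}$ commutes with $Y_i$ for $1\leq i\leq n$, and that $Y_n=wY_0w^{-1}$. Then
\[
(Y_0-1)(Y_1-1)\cdots(Y_n-1)\,w=0\quad\text{in }M(G).
\]
\end{lemma}
\begin{proof}
For $a,b,b'\in G'$ we have $[a,bb']=[a,b]+b[a,b']$ in $M(G)$. If $b$ and $b'$ commute, it follows that $(b-1)[a,b']=(b'-1)[a,b]$. In particular
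\[
(Y_i-1)[Y_0,Y_{i+1}]=(Y_{i+1}-1)[Y_0,Y_i].
\]
Starting from $[Y_0,Y_1]=0$, induction gives $(Y_1-1)\cdots(Y_{n-1}-1)[Y_0,Y_n]=0$. On the other hand $Y_n=[w,Y_0]Y_0$, so
\[
[Y_0,Y_n]=(Y_0-1)[w,Y_0]=-(Y_0-1)^2w.
\]
As $Y_n=Y_0$ in $\OO(G)$, the claim follows.
\end{proof}

\subsection{Attaching a chain}
Let $G=\langle\Sigma\mid\mathcal R\rangle$ and fix a subset $T\subseteq\Sigma$, which will later be empty or equal to $\{t_1,t_2\}$. We always regard $\Z^T$ as the sublattice of $\Z^\Sigma$ spanned by $T$. A \emph{letter} is an element of $\Sigma^{\pm1}\cup\{1\}$, and it is \emph{ordinary} if it lies in $(\Sigma\setminus T)^{\pm1}$. We put $s^\circ=s$ if $s$ is ordinary, and $s^\circ=1$ otherwise.

\begin{definition}[{\bf Attaching a chain}]\label{def:chain}
Let $w\in G''$ be written as a product of letters $s_1\cdots s_n$, with $n\geq3$. The group $G(w)$ is obtained from $G$ by adding pairs of generators $C_i=\{p_i,q_i\}$, indexed by $i\in\Z/n\Z$, and the relators
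\begin{align}
&[r,s_i]&&\text{for $r\in C_i$, if $s_i$ is ordinary},\label{eq:r1}\\
&[r,s_ir's_i^{-1}]&&\text{for $r\in C_{i-1}$ and $r'\in C_i$}.\label{eq:r2}
\end{align}
If all the $s_i$ are ordinary, we also define $G^\ast(w)$, by adding the further relators $[r,t]$ for all new generators $r$ and all $t\in T$. In either group we put, for $0\leq i\leq n$,
\[
u_i=s_1\cdots s_i,\qquad y_i=[p_i,q_i],\qquad Y_i=u_iy_iu_i^{-1},\qquad Z_w=\prod_{i=0}^n(Y_i-1).
\]
\end{definition}

Unless $s_i\in T^{\pm1}$, the relators \eqref{eq:r2} may be replaced by $[r,r']$. In all cases they make $Y_{i-1}$ commute with $Y_i$. Since $u_0=1$, $u_n=w$ and $y_n=y_0$, Lemma \ref{lem:chain} gives
\begin{equation}\label{eq:kill}
Z_w\,w=0
\end{equation}
in $M(G(w))$, and likewise in $M(G^\ast(w))$.

The next lemma will guarantee that the new relations do not kill too much.

\begin{lemma}\label{lem:extend}
Let $c$ be a flat connection on $G$ with values in $K$, such that $c(\tau,w)=1$ for all $\tau\in\Z^T$, and let $h\in K$. Define sets $L_i\subseteq\Z^\Sigma$ and functions $H_i\colon L_i\to K$ by
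\[
L_i=\Z^T+\bar u_i+\Z\bar s_i^{\,\circ},\qquad H_i(\tau+\bar u_i+k\bar s_i^{\,\circ})=c\bigl(\tau,u_i(s_i^\circ)^k\bigr).
\]
Extend $c$ to the new generators by
\begin{equation}\label{eq:extend}
c(\varepsilon,p_i)=1,\qquad
c(\varepsilon,q_i)=\begin{cases}H_i(\varepsilon)^{-1}h^{\varepsilon_{p_i}}H_i(\varepsilon)&\text{if }\varepsilon\in L_i,\\1&\text{otherwise.}\end{cases}
\end{equation}
\begin{itemize}
\item[(i)] The extension is flat on $G(w)$, and $c(\tau,Y_i)=h$ for all $i$ and all $\tau\in\Z^T$.
\item[(ii)] Suppose moreover that all the $s_i$ are ordinary, that $c(\,\cdot\,,t)=1$ for all $t\in T$, and that for each $i$ the function $c(\,\cdot\,,s_i)$ is $\Z^T$-invariant on $L_i$. Then the extension is flat on $G^\ast(w)$.
\end{itemize}
\end{lemma}
\begin{proof}
A point of $L_i$ determines both $\tau$ and $(s_i^\circ)^k$, so $H_i$ is well defined. With $s_0=s_n$, the definitions for $i=0$ and $i=n$ agree, because $\bar w=0$ and $c(\tau,w)=1$. Recall that the sets $L_i$, the functions $H_i$ and the old values of $c$ do not depend on the new coordinates.

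If $s_i$ is ordinary, then $L_i$ is invariant under translation by $\bar s_i$, and on it $H_i(\varepsilon+\bar s_i)=H_i(\varepsilon)c(\varepsilon,s_i)$. This gives \eqref{eq:flat} for the relators \eqref{eq:r1}.

For a relator \eqref{eq:r2}, with $1\leq i\leq n$, we have
\[
c(\varepsilon,s_ir's_i^{-1})=c(\varepsilon,s_i)\,c(\varepsilon+\bar s_i,r')\,c(\varepsilon,s_i)^{-1}.
\]
This does not depend on the $C_{i-1}$-coordinates, and $c(\varepsilon,r)$ does not depend on the $C_i$-coordinates. By Remark \ref{rem:flat}, we must show that the two elements commute. One of them is trivial unless $r=q_{i-1}$, $r'=q_i$, $\varepsilon\in L_{i-1}$ and $\varepsilon+\bar s_i\in L_i$. In that case write, in $\Z^\Sigma$,
\[
\varepsilon=\tau+\bar u_{i-1}+k\bar s_{i-1}^{\,\circ},\qquad\varepsilon+\bar s_i=\tau'+\bar u_i+l\bar s_i^{\,\circ}.
\]
Then $\tau-\tau'=l\bar s_i^{\,\circ}-k\bar s_{i-1}^{\,\circ}$. The left side is supported on $T$ and the right side on $\Sigma\setminus T$, so $\tau=\tau'$ and $(s_{i-1}^\circ)^k=(s_i^\circ)^l$. Hence $u_i(s_i^\circ)^l=u_{i-1}(s_{i-1}^\circ)^ks_i$, and therefore
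\[
H_i(\varepsilon+\bar s_i)=H_{i-1}(\varepsilon)\,c(\varepsilon,s_i).
\]
It follows that both elements are powers of $H_{i-1}(\varepsilon)^{-1}hH_{i-1}(\varepsilon)$. So the extension is flat on $G(w)$.

For $\varepsilon\in L_i$ we have $c(\varepsilon,y_i)=H_i(\varepsilon)^{-1}hH_i(\varepsilon)$. Taking $\varepsilon=\tau+\bar u_i$ and using \eqref{eq:conj}, we get $c(\tau,Y_i)=h$. This proves (i).

The element $c(\tau,u_is_i^k)$ is a product of terms $c(\tau+\eta,s_j)^{\pm1}$ in which the points $\eta\in L_j$ do not depend on $\tau$. Under the assumptions of (ii) it is therefore independent of $\tau$. So $c(\,\cdot\,,p_i)$ and $c(\,\cdot\,,q_i)$ are $\Z^T$-invariant, and Remark \ref{rem:flat} applies to the relators $[r,t]$.
\end{proof}

\subsection{Affine connections}
For a commutative ring $R$, let $\Aff(R)$ be the group of maps $\zeta\mapsto a\zeta+b$ with $a\in R^\times$ and $b\in R$. Let $c$ be a flat connection on $G$ with values in $\Aff(R)$, and let $\varepsilon\in\Z^\Sigma$. Taking the linear coefficient of $c(\varepsilon,y)$, for $y\in G'$, defines a ring homomorphism $\chi_\varepsilon\colon\OO(G)\to R$. Elements of $G''$ are sent to translations, and this defines an additive map $\mu_\varepsilon\colon M(G)\to R$. The two are related by
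\begin{equation}\label{eq:mu}
\mu_\varepsilon(fm)=\chi_\varepsilon(f)\,\mu_\varepsilon(m)\qquad(f\in\OO(G),\ m\in M(G)).
\end{equation}

Both of our constructions involve four generators $x_1,\dots,x_4$ and the element
\[
x=\bigl[[x_1,x_2],[x_3,x_4]\bigr].
\]
Given $\lambda\in R^\times$, let $h$ be the map $\zeta\mapsto\lambda\zeta$, let $\kappa$ be the map $\zeta\mapsto\zeta+1$, and put
\begin{equation}\label{eq:x}
c(\varepsilon,x_1)=c(\varepsilon,x_3)=1,\qquad c(\varepsilon,x_2)=h^{\varepsilon_{x_1}},\qquad c(\varepsilon,x_4)=\kappa^{\varepsilon_{x_3}}.
\end{equation}
Then $c(\varepsilon,x)=[h,\kappa]$, which is the translation by $\lambda-1$, at every point $\varepsilon$.

\section{Torsion}\label{sec:torsion}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $F$ be free on $x_1,\dots,x_4$, let $T=\emptyset$, and let $w=x^n$, written as a word of length $16n$. All its letters are ordinary, so the group $F(w)$ of Definition \ref{def:chain} is a right-angled Artin group $A_\Delta$. No two cyclically consecutive letters of $w$ involve the same generator, so $\Delta$ is triangle-free. By \eqref{eq:kill}, the element $Z_wx\in M(A_\Delta)$ satisfies
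\[
n\cdot Z_wx=Z_ww=0.
\]

Let $R=(\Z/n\Z)[\lambda,\lambda^{-1}]$, with $\lambda$ an indeterminate, and consider the connection \eqref{eq:x} on $F$. The map $c(0,w)$ is the translation by $n(\lambda-1)=0$. By Lemma \ref{lem:extend}(i), the connection extends to a flat one on $A_\Delta$ with $\chi_0(Y_i)=\lambda$ for all $i$. Then \eqref{eq:mu} gives
\[
\mu_0(Z_wx)=(\lambda-1)^{16n+2},
\]
which has additive order $n$. So $Z_wx$ is an element of order exactly $n$ in $M(A_\Delta)\leq S_3(\Delta)$.

The double $\Gamma$ of $\Delta$ is again triangle-free, and by Corollary \ref{cor:double} the group $S_3(\Delta)$ embeds in $S_d(\Gamma)$ for all $d\geq3$.
\end{proof}

\section{The word problem}\label{sec:wp}

In this section $T=\{t_1,t_2\}$, and we identify $\Z^T$ with $\Z^2$. For $\tau=(\tau_1,\tau_2)$ we write $t^\tau=t_1^{\tau_1}t_2^{\tau_2}$.

\subsection{Tilings}
A \emph{tile set} is a finite set $\KK$ together with two sets $\mathcal F_1,\mathcal F_2\subseteq\KK\times\KK$ of forbidden pairs. A \emph{tiling} is a map $\theta\colon\Z^2\to\KK$ such that $(\theta(\tau),\theta(\tau+\bar t_j))\notin\mathcal F_j$ for all $\tau$ and $j$. A \emph{pattern} is a map $P\colon D\to\KK$ with $D\subset\Z^2$ finite. We use the undecidability of the completion problem, which is due to Robinson \cite{robinson}.

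\begin{theorem}\label{thm:robinson}
There is a tile set for which no algorithm decides whether a given pattern extends to a tiling.
\end{theorem}

Fix such a tile set. Let $\mathcal P$ be the polynomial ring over $\Z$ in variables $e_{k,\tau}$, for $k\in\KK$ and $\tau\in\Z^2$, with $\Z^2$ acting by translation of the second index. The \emph{rules} are the finitely many polynomials
\[
\sum_{k\in\KK}e_{k,0}-1\qquad\text{and}\qquad e_{k,0}\,e_{l,\bar t_j}\quad\bigl(j=1,2,\ (k,l)\in\mathcal F_j\bigr).
\]
Let $J$ be the ideal generated by all translates of the rules. For a pattern $P\colon D\to\KK$, put $e_P=\prod_{\tau\in D}e_{P(\tau),\tau}$.

\begin{lemma}\label{lem:ideal}
If $P$ does not extend to a tiling, then $e_P\in J$.
\end{lemma}
\begin{proof}
By compactness there is a finite set $\tilde D\supseteq D$ such that every extension $\tilde P$ of $P$ to $\tilde D$ contains a forbidden pair, and so has $e_{\tilde P}\in J$. Modulo $J$,
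\[
e_P\equiv e_P\prod_{\tau\in\tilde D\setminus D}\ \sum_{k\in\KK}e_{k,\tau}=\sum_{\tilde P}e_{\tilde P}\equiv0.\qedhere
\]
\end{proof}

\subsection{The construction}
We build groups $G_0,G_1,G_2,G_3$. Each is obtained from the previous one by adding generators and relators, and each is the group of a typed graph.

\smallskip
\emph{The group $G_0$.} This is the group of the typed graph with no edges whose vertices are $x_1,\dots,x_4$, of type $\ast$, together with $\nu$ and $a_k,b_k$ for $k\in\KK$, of type $0$. The assignment
\[
e_{k,\tau}\mapsto t^\tau[a_k,b_k](t^{\tau})^{-1}-1
\]
defines a $\Z^2$-equivariant ring homomorphism $\mathcal P\to\OO(G_0)$. We use the same symbol for a polynomial and for its image.

\smallskip
\emph{The group $G_1$.} For each rule $f$, choose a word $w_f$ that represents $fx\in M(G_0)$ and is a product of conjugates of $x^{\pm1}$ by words in the $a_k$, $b_k$ and $t_j$. In particular, $\nu$ does not occur in $w_f$. Pad $w_f$ with trivial letters, replacing each $t_j$ and each $t_j^{-1}$ by the corresponding block of six letters below.
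\[
\begin{array}{l|cccccc}
\text{letters replacing }t_j&1&1&1&1&t_j&1\\
\text{types}&0&(j,1)&(j,2)&(j,3)&(j,4)&0\\ \hline
\text{letters replacing }t_j^{-1}&1&1&t_j^{-1}&1&1&1\\
\text{types}&0&(j,4)&(j,3)&(j,2)&(j,1)&0
\end{array}
\]
Let $G_1$ be obtained from $G_0$ by applying the operation $G\mapsto G(w_f)$ for each rule in turn. If the letter $s_i$ lies in a block, give both generators in $C_i$ the type displayed under it. Otherwise give them type $0$.

When $s_i=t_j^{\pm1}$, each relator \eqref{eq:r2} is, up to conjugation and inversion, of the form $[u,t_jvt_j^{-1}]$ with $u$ of type $(j,3)$ and $v$ of type $(j,4)$. All other new relators amount to commutators of two vertices whose types are allowed to be adjacent and are not $(j,3)$ and $(j,4)$. So $G_1$ is the group of a typed graph.

Let $\CC$ be the set of all pairs added at this stage. If $C\in\CC$ is the $i$-th pair of its chain, with $1\leq i\leq n$, we write $p_C,q_C,u_C,y_C,Y_C$ for $p_i,q_i,u_i,y_i,Y_i$.

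\smallskip
\emph{The group $G_2$.} For each $C\in\CC$, add a generator $\sigma_C$ of the same type as $p_C$, together with the relators $[p_C,\sigma_C]$ and $[q_C,\sigma_C]$. Let $\hat u_C$ be the word obtained from $u_C$ by deleting all letters that are not ordinary. Define the words
\[
v_C=\nu\,\sigma_C\,\hat u_C\,\nu^{-1},\qquad X_C=v_C\,y_C\,v_C^{-1},\qquad w_C=X_C\,x\,X_C^{-1}x^{-2}.
\]
All letters of $w_C$ are ordinary, and $w_C=(X_C-2)x$ in $M(G_2)$. The group $G_2$ acts on $\OO(G_2)$ through its abelianisation, and $\sigma_C$ fixes $y_C$. Hence
\begin{equation}\label{eq:translate}
Y_C\text{ is a $\Z^2$-translate of $X_C$ in }\OO(G_2).
\end{equation}

\smallskip
\emph{The group $G_3$.} Apply the operation $G\mapsto G^\ast(w_C)$ for each $C\in\CC$ in turn, and give all the new generators type $\ast$. The result $G_3$ is the group of a typed graph. Finally, put
\[
\omega=\Bigl(\prod_{C\in\CC}Z_{w_C}\Bigr)x\in M(G_3).
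\]

\subsection{Detecting tilings}
We now show that $e_P\,\omega\neq0$ exactly when $P$ extends to a tiling.

\begin{lemma}\label{lem:zero}
If the pattern $P$ does not extend to a tiling, then $e_P\,\omega=0$.
\end{lemma}
\begin{proof}
Each factor of $Z_{w_C}$ has the form $uyu^{-1}-1$, where $y\in G_3'$ commutes with $t_1$ and $t_2$. Since $G_3$ acts on $\OO(G_3)$ through an abelian group, $t_1$ and $t_2$ fix this factor. They also commute with $x$, and so they fix $\omega$. The annihilator $I$ of $\omega$ is therefore a $\Z^2$-invariant ideal of $\OO(G_3)$.

By \eqref{eq:kill} we have $Z_{w_C}(X_C-2)x=0$, so $X_C-2\in I$. From \eqref{eq:translate} we get $Y_C-2\in I$ for all $C\in\CC$. Consequently $Z_{w_f}\equiv1$ modulo $I$ for every rule $f$. Using \eqref{eq:kill} again, we have $Z_{w_f}fx=0$, so that $Z_{w_f}f\in I$ and hence $f\in I$. By invariance, $I$ contains the image of $J$, and Lemma \ref{lem:ideal} applies.
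\end{proof}

For the converse we construct a connection from a tiling. The connection varies with the position in $\Z^2$, whereas Lemma \ref{lem:extend}(ii) requires invariance along $w_C$. The purpose of the generators $\nu$ and $\sigma_C$ is to lead $w_C$ through a part of the lattice where the tiling cannot be seen.

\begin{lemma}\label{lem:nonzero}
If the pattern $P$ extends to a tiling $\theta$, then $e_P\,\omega\neq0$.
\end{lemma}
\begin{proof}
Take $R=\Q$ and $\lambda=2$. We construct flat connections $c_i$ on $G_i$ with values in $\Aff(\Q)$, for $i=0,1,2,3$.

\smallskip
\emph{Step 0.} Define $c_0$ on $x_1,\dots,x_4$ by \eqref{eq:x}, let it be trivial on $t_1$, $t_2$, $\nu$ and the $a_k$, and put
\[
c_0(\varepsilon,b_k)=\begin{cases}h^{\varepsilon_{a_k}}&\text{if $\varepsilon_\nu=0$ and $\theta(\varepsilon_{t_1},\varepsilon_{t_2})=k$},\\1&\text{otherwise.}\end{cases}
\]
The only relators of $G_0$ are the $[x_i,t_j]$, so $c_0$ is flat. For $\tau,\tau'\in\Z^2$ we have $\mu_\tau(x)=1$, while $\chi_\tau(e_{k,\tau'})$ equals $1$ if $\theta(\tau+\tau')=k$ and $0$ otherwise. As $\theta$ is a tiling that extends $P$, it follows that $\chi_0(e_P)=1$ and that $\chi_\tau(f)=0$ for every rule $f$. By \eqref{eq:mu}, $c_0(\tau,w_f)=1$ for all $\tau\in\Z^2$.

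\smallskip
\emph{Step 1.} Applying Lemma \ref{lem:extend}(i) once for each rule, we extend $c_0$ to a flat connection $c_1$ on $G_1$. For $C\in\CC$, let $L_C$ and $H_C$ be the set and the function that define $c_1(\,\cdot\,,q_C)$ in \eqref{eq:extend}. They do not depend on the $C$-coordinates. The set $L_C$ is $\Z^2$-invariant and contains $\bar u_C$. It lies in the hyperplane $\varepsilon_\nu=0$, because $\nu$ does not occur in any $w_f$.

\smallskip
\emph{Step 2.} Let $\lin$ be the retraction of $\Aff(\Q)$ onto the abelian subgroup of maps $\zeta\mapsto a\zeta$. Then $\lin\circ\, c_1$ is another flat connection on $G_1$. Let $E$ be the set of points of the lattice of $G_2$ at which the $\sigma_C$-coordinates vanish for all $C\in\CC$. Put $D_C(\varepsilon)=H_C(\varepsilon)$ for $\varepsilon\in E\cap L_C$, and $D_C(\varepsilon)=1$ elsewhere. For a generator $s$ of $G_1$, and for $C\in\CC$, define
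\[
c_2(\varepsilon,s)=\begin{cases}c_1(\varepsilon,s)&\text{if }\varepsilon\in E,\\ \lin c_1(\varepsilon,s)&\text{otherwise,}\end{cases}
\qquad
c_2(\varepsilon,\sigma_C)=D_C(\varepsilon)^{-1}D_C(\varepsilon+\bar\sigma_C).
\]
The relators of $G_1$ involve no $\sigma_C$, so $c_2$ is flat at them. By \eqref{eq:extend}, at every point we have
\[
c_2(\varepsilon,p_C)=1,\qquad c_2(\varepsilon,q_C)=D_C(\varepsilon)^{-1}\bigl(\lin c_1(\varepsilon,q_C)\bigr)D_C(\varepsilon).
\]
Here $D_C$ does not depend on the $C$-coordinates, and the middle factor does not depend on the $\sigma_C$-coordinate. This gives \eqref{eq:flat} for $[p_C,\sigma_C]$ and $[q_C,\sigma_C]$. So $c_2$ is flat on $G_2$.

\smallskip
\emph{Step 3.} We verify the hypotheses of Lemma \ref{lem:extend} for $c_2$ and $w_C$. Let $\tau\in\Z^2$. The point $\tau+\bar v_C$ lies in $L_C\setminus E$, so $c_2(\tau+\bar v_C,y_C)=h$. By \eqref{eq:conj} we get $\chi_\tau(X_C)=2$, and then $c_2(\tau,w_C)=1$ by \eqref{eq:mu}. The connection $c_2$ is trivial on $t_1$ and $t_2$.

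It remains to take an occurrence of a letter $s$ in $w_C$, ending a prefix $u$, and to show that $c_2(\,\cdot\,,s)$ is $\Z^2$-invariant on $L=\Z^2+\bar u+\Z\bar s$. Up to inversion of $s$, there are three cases.
\begin{itemize}
\item The letter is $\nu$, $p_C$, some $a_k$ or some $x_i$. Then $c_2(\,\cdot\,,s)$ is $\Z^2$-invariant on the whole lattice.
\item The letter is $\sigma_C$ or some $b_k$. Then it occurs inside $v_C^{\pm1}$, between $\nu$ and $\nu^{-1}$, so $\varepsilon_\nu=1$ on $L$. On that hyperplane $c_2(\,\cdot\,,s)$ is trivial.
\item The letter is $q_C$. Then $\varepsilon_{\sigma_C}=1$ on $L$. So $c_2(\varepsilon,q_C)$ equals $h^{\varepsilon_{p_C}}$ if $\varepsilon\in L_C$, and $1$ if not. This function is $\Z^2$-invariant.
\end{itemize}

These hypotheses only concern values on generators of $G_2$, so they persist as further chains are attached. Applying Lemma \ref{lem:extend} once for each $C\in\CC$, we obtain a flat connection $c_3$ on $G_3$ for which every factor of every $Z_{w_C}$ is sent by $\chi_0$ to $2-1=1$. The values $c_3(0,g)$ and $c_0(0,g)$ agree for $g\in G_0$, and so
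\[
\mu_0(e_P\,\omega)=\chi_0(e_P)\,\mu_0(x)=1.\qedhere
\]
\end{proof}

The main theorem now follows.

\begin{proof}[Proof of Theorem \ref{thm:A}]
From a pattern $P$ one can compute a word in the generators of $G_3$ that represents $e_P\,\omega\in G_3''/G_3'''$. By Lemmas \ref{lem:zero} and \ref{lem:nonzero}, this word is non-trivial in $G_3/G_3'''$ if and only if $P$ extends to a tiling. By Theorem \ref{thm:robinson}, the finitely generated group $G_3/G_3'''$ has unsolvable word problem.

Proposition \ref{prop:typed} provides a double $\Gamma$ such that $G_3$ is a retract of $A_\Gamma'$. By Lemma \ref{lem:retract}, the group $G_3/G_3'''$ embeds in $S_4(\Gamma)$, and by Corollary \ref{cor:double} it embeds in $S_d(\Gamma)$ for all $d\geq4$. Solvability of the word problem passes to finitely generated subgroups, so all these groups have unsolvable word problem. By Lemma \ref{lem:mckinsey}, none of them is residually finite.
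\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
Let $\Gamma_0$ be the disjoint union of the graph of Theorem \ref{thm:A} and the graph of Theorem \ref{thm:C} for $n=2$. If $\Gamma$ contains $\Gamma_0$ as an induced subgraph, then Lemma \ref{lem:retract} gives the three ``only if'' statements. The ``if'' statements hold for every graph, by \cite{gt} and Theorem \ref{thm:B}.

Now choose $\lfloor m/|V\Gamma_0|\rfloor$ disjoint subsets of $\{1,\dots,m\}$ of size $|V\Gamma_0|$. In a uniformly random graph, these span copies of $\Gamma_0$ independently and with a fixed positive probability. So the probability that none of them does tends to $0$.
\end{proof}

We have made no attempt to keep the graphs small, and doubling creates many induced squares. Our methods therefore say nothing about the following.

\begin{question}
Suppose that $\Gamma$ has no induced cycle of length four, as is the case for the pentagon. Is $S_d(\Gamma)$ torsion-free and residually finite for every $d$?
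\end{question}

\begin{thebibliography}{99}

\bibitem{bs}
J.~Brude and R.~Sasyk.
\newblock The word problem in verbal products of groups.
\newblock Preprint, arXiv:2609.31289, 2026.

\bibitem{dk}
G.~Duchamp and D.~Krob.
\newblock The lower central series of the free partially commutative group.
\newblock {\em Semigroup Forum}, 45:385--394, 1992.

\bibitem{gruenberg}
K.~W. Gruenberg.
\newblock Residual properties of infinite soluble groups.
\newblock {\em Proc. London Math. Soc. (3)}, 7:29--62, 1957.

\bibitem{gt}
Ch.~K. Gupta and E.~I. Timoshenko.
\newblock Partially commutative metabelian groups: centralizers and elementary equivalence.
\newblock {\em Algebra and Logic}, 48(3):173--192, 2009.

\bibitem{hall}
P.~Hall.
\newblock On the finiteness of certain soluble groups.
\newblock {\em Proc. London Math. Soc. (3)}, 9:595--622, 1959.

\bibitem{js}
T.~Januszkiewicz and J.~\'Swi\k{a}tkowski.
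\newblock Commensurability of graph products.
\newblock {\em Algebr. Geom. Topol.}, 1:587--603, 2001.

\bibitem{kharlampovich}
O.~G. Kharlampovich.
\newblock A finitely presented solvable group with unsolvable word problem.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 45(4):852--873, 1981.

\bibitem{lp}
I.~J. Leary and N.~Petrosyan.
\newblock Universal structure of graph product kernels.
\newblock Preprint, 2026.

\bibitem{ls}
M.~Lohrey and B.~Steinberg.
\newblock Tilings and submonoids of metabelian groups.
\newblock {\em Theory Comput. Syst.}, 48(2):411--427, 2011.

\bibitem{magnus}
W.~Magnus.
\newblock On a theorem of Marshall Hall.
\newblock {\em Ann. of Math. (2)}, 40:764--768, 1939.

\bibitem{mckinsey}
J.~C.~C. McKinsey.
\newblock The decision problem for some classes of sentences without quantifiers.
\newblock {\em J. Symbolic Logic}, 8:61--76, 1943.

\bibitem{psw}
G.~Pogudin, T.~Scanlon, and M.~Wibmer.
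\newblock Solving difference equations in sequences: universality and undecidability.
\newblock {\em Forum Math. Sigma}, 8:e33, 2020.

\bibitem{survey}
E.~N. Poroshenko and E.~I. Timoshenko.
\newblock Partially commutative groups and Lie algebras.
\newblock {\em Sib. \`Elektron. Mat. Izv.}, 18(1):668--693, 2021.

\bibitem{remeslennikov}
V.~N. Remeslennikov.
\newblock An example of a group, finitely presented in the variety $\mathfrak A^5$, with unsolvable word problem.
\newblock {\em Algebra i Logika}, 12(5):577--602, 1973.

\bibitem{robinson}
R.~M. Robinson.
\newblock Undecidability and nonperiodicity for tilings of the plane.
\newblock {\em Invent. Math.}, 12:177--209, 1971.

\end{thebibliography}

\end{document}
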